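# FACTORIZING FUNCTIONS ON FORMAL LOOPS AND THE CAUCHY KERNEL

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

**(0.1)** Let $\omega$ be a closed 2-form on a $C^\infty$-manifold. The action of a small loop $\gamma$ is the integral of $\omega$ over a small disk bounded by $\gamma$. For $\omega=d\eta$ this is the Radon transform $\oint\gamma^*\eta$. The derivative of the action along a vector field $\xi$ on the loop is
$$\oint\omega(\xi,\gamma')\,dt.\tag{0.1.1}$$
So one can recognize an action functional by taking for $\xi$ a delta function at a variable point $z$.

The holomorphic substitute for the delta function is the Cauchy kernel $1/(t-z)$. Adding it to a loop creates a second singular point, so its effect is governed by additivity in pairs of pants. We use this observation to give a short proof of a theorem of M. Kapranov and E. Vasserot.

**(0.2)** Let $X$ be a smooth algebraic variety over $\mathbb C$, and let $C$ be any smooth curve. Denote by $\mathcal L^0X\subset\mathcal LX$ the spaces of formal arcs and formal loops [KV1]. Functions on $\mathcal LX$ act on the chiral de Rham complex $\Omega_X^{\rm ch}$ of [MSV].

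With the residue in place of the integral, (0.1.1) defines a 1-form $\tau(\omega)$ on $\mathcal LX$. Its primitive vanishing on $\mathcal L^0X$ is denoted by $\tau d^{-1}(\omega)$.

**(0.2.1) Theorem** (Kapranov–Vasserot). *For a function $f$ on $\mathcal LX$ with $f|_{\mathcal L^0X}=0$, these four conditions are equivalent:*

*(i) $f=\tau d^{-1}(\omega)$ for some closed 2-form $\omega$ on $X$.*

*(ii) $\exp(f)$ acts on $\Omega^{\rm ch}_X$ by an automorphism of graded vertex algebras.*

*(iii) $f$ is 2-factorizing over $C$.*

*(iv) $f$ is factorizing over $C$.*

*The form $\omega$ in (i) is unique.*

Conditions (iii) and (iv) are recalled in (1.3). The grading in (ii) is the standing convention of [KV3, (2.1)]. The equivalence of (i)–(iii) is Theorem 0.2.1 of [KV3]. The equivalence of (i) and (iv), applied to the open subsets of $X$, is its sheaf version, Theorem 1.5.3 there.

**(0.3)** The proof in [KV3] turns a factorizing function into an automorphism of a factorization algebra. It then passes to vertex algebras by the theory of Beilinson and Drinfeld, and applies the classification of automorphisms of chiral differential operators from [GMS]. The converse uses the trace map of Grothendieck duality.

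The closest earlier work is the second proof by the same authors [KVS, Theorem 6.2.3]. It identifies factorizing functions with closed 2-forms without vertex algebras, by expanding $f$ around the constant loops. It also covers supermanifolds, which we do not consider. Condition (ii) is not part of that theorem.

**(0.4)** We instead vary an *arbitrary* loop $\gamma$, and only to first order. One evaluation of the two-point function, at
$$\gamma+\frac{\epsilon}{t-z}\,\partial_i,\qquad \epsilon^2=0,$$
gives an explicit system of first order equations which determines $f$. Two coefficients of this system say that $\omega$ is skew-symmetric and closed. One commutator shows that (ii) amounts to equations of the same form. No induction on the order of a pole or of a Taylor term is needed, and no classification of automorphisms.

Section 1 constructs $\tau d^{-1}(\omega)$ in a way that makes factorization evident. Section 2 treats (iii), and Section 3 treats (ii). From the works above we use only the constructions of the objects in the theorem, recalled in (1.2), (1.3) and (3.1).

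Several ideas are borrowed. Reading $\omega$ from the quadratic term of $f$, and testing additivity on colliding poles, go back to [KVS]. Spanning disks are the usual way to define the action in symplectic geometry. The two coefficient identities are instances of the Helmholtz conditions of the calculus of variations. For meromorphic variations of loops as a source of vertex operators, compare [Z]. The formula for the automorphism in (3.2) is that of [GMS], and the faithfulness proved in (3.1) is also used in [KV3].

## 1. Formal loops and the action functional.

### (1.1) Conventions

Rings are commutative $\mathbb C$-algebras, varieties are separated, and $\epsilon^2=0$. We write $X(P)=\operatorname{Hom}(\operatorname{Spec}P,X)$. A function on an ind-scheme is a rule assigning to each $R$-point an element of $R$, compatibly with base change.

A *chart* is an affine open set $U=\operatorname{Spec}A\subset X$ with étale coordinates $b^1,\dots,b^N$. Let $\partial_i$ be the coordinate vector fields, and put $\omega_{ij}=\omega(\partial_i,\partial_j)$. For $\gamma\in U(P)$ and $g\in A$ we write $g(\gamma)\in P$ for the pullback. If $\nu\in P$ and $\nu^2=0$, then $\gamma+\nu\partial_i\in U(P)$ denotes the point
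$$g\mapsto g(\gamma)+\nu\,(\partial_ig)(\gamma).$$

### (1.2) Reminder on formal loops

Let $R((t))^{\surd}$ be the ring of Laurent series whose coefficients in negative degrees are nilpotent. By definition,
$$\mathcal L^0X(R)=X(R[[t]]),\qquad \mathcal LX(R)=X\bigl(R((t))^{\surd}\bigr).$$
The $\mathcal LU$, for $U$ a chart, form an open covering of $\mathcal LX$.

A loop $\gamma$ in $U$ is the same as $N$ series $b^i(t)=\sum b^i_nt^n\in R((t))^\surd$ together with a point $x\in U(R)$ with coordinates $b^i_0$, see [KV1, Proposition 2.6.1]. The series $g(\gamma)$ is given by Taylor's formula at $x$. Thus
$$B_0:=\mathcal O(\mathcal L^0U)=A[b^i_n;\ n>0],\qquad B:=\mathcal O(\mathcal LU)=B_0[[b^i_n;\ n<0]].$$
Elements of $B$ are arbitrary infinite sums of monomials in the $b^i_n$, $n<0$, with coefficients in $B_0$. Restriction to arcs sets these variables equal to zero.

Put $\partial_{i,n}=\partial/\partial b^i_n$, where $\partial_{i,0}$ acts on $A$ as $\partial_i$. For $f\in B$ and $\xi=\sum\xi_nt^n\in R((t))$ we have
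$$f(\gamma+\epsilon\xi\partial_i)=f(\gamma)+\epsilon\sum_n\xi_n\,(\partial_{i,n}f)(\gamma).\tag{1.2.1}$$
The sum is finite, because only finitely many monomials in the negative variables are nonzero at $\gamma$.

We give $b^i_n$ weight $n$ and $A$ weight $0$. A function has weight $0$ if and only if it is invariant under the rescalings $t\mapsto\lambda t$.

### (1.3) Loops over a curve and the residue

Let $J$ be a nonempty finite set and $a=(a_j)\in C^J(R)$. Let $\Gamma\subset\operatorname{Spec}R\times C$ be the sum of the graphs of the $a_j$. Denote by $\mathcal O_a$ the ring of functions on the formal neighborhood of $\Gamma$, and by $\mathcal K_a\supset\mathcal O_a$ the ring obtained by allowing poles along $\Gamma$. Put
$$\mathcal K_a^\surd=\mathcal O_a+\mathfrak n\,\mathcal K_a,$$
where $\mathfrak n$ is the nilradical of $R$.

Locally on $\operatorname{Spec}R$, a point over $a$ of the global loop space $\mathcal L(X)_{C^J}$ is an element $\gamma\in X(\mathcal K_a^\surd)$. (In [KV1] one uses the corresponding sheaf of rings on $\Gamma$. This is equivalent, since locally on the base $\Gamma$ splits into disjoint pieces, each mapping to an affine open set of $X$.) Elements of $X(\mathcal O_a)$ are called *arcs*.

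Call $a$ *split* if any two of the $a_j$ are either equal or disjoint. Then $\mathcal K^\surd_a=\prod_c\mathcal K^\surd_c$, where $c$ runs over the distinct members of $a$. A formal coordinate at $c$ identifies $\mathcal K_c^\surd$ with $R((t))^\surd$. So $\gamma$ becomes a family of loops $\gamma_c$, each defined up to the action of the group scheme $K=\operatorname{Aut}\mathbb C[[t]]$.

**(1.3.1) Definition.** *A $K$-invariant function $f$ on $\mathcal LX$ is factorizing if for every $J$ there is a function $f_J$ on $\mathcal L(X)_{C^J}$ such that*
$$f_J(a,\gamma)=\sum_c f(\gamma_c)\quad\text{for all split }a.\tag{1.3.2}$$
*It is 2-factorizing if such a function exists for $J=\{1,2\}$.*

It is equivalent to impose (1.3.2) on the fibers over complex points of $C^J$. Indeed, the diagonal strata are reduced, and the family is locally a product over each of them.

**(1.3.3) Lemma.** *There are additive maps $\operatorname{Res}_a:\Omega^1_{\mathcal K_a}\to R$, compatible with base change, which vanish on exact forms and on forms coming from $\mathcal O_a$. For split $a$, the map $\operatorname{Res}_a$ is the sum of the ordinary residues at the points $c$.*

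*Proof:* Send a Kähler form to the corresponding relative form along $C$, and take its polar part. Polar parts of order at most $m$ along $\Gamma$, whether of forms or of functions, make up a vector bundle pulled back from $C^J$. So it suffices to work with these bundles on $C^J$.

At each complex point of $C^J$ take the sum of the residues. This linear form is algebraic off the diagonals. It is holomorphic everywhere, being locally an integral over a fixed contour. Hence it is regular. The required identities hold at complex points, and therefore on the reduced scheme $C^J$ and on its strata. $\square$

### (1.4) The area of an infinitesimal path

Fix a closed 2-form $\omega$ on $X$ and a ring $P$. Call $\alpha,\beta\in X(P)$ *near* if they agree modulo a nilpotent ideal. A *path* from $\alpha$ to $\beta$ is a point $u\in X(P[s])$, constant modulo a nilpotent ideal of $P$, with $u(0)=\alpha$ and $u(1)=\beta$. Write
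$$u^*\omega=ds\wedge\theta(s)+(\text{terms without }ds),\qquad\theta(s)\in\Omega^1_P[s],$$
and put
$$I(u)=\int_0^1\theta(s)\,ds\ \in\ \Omega^1_P/dP.$$
This construction commutes with ring homomorphisms.

**(1.4.1) Lemma.** *Any two near points $\alpha,\beta$ are joined by a path $u$, and $I(\alpha,\beta):=I(u)$ does not depend on $u$. For three near points,*
$$I(\alpha,\beta)+I(\beta,\gamma)=I(\alpha,\gamma).$$

*Proof:* Let $\Delta^k=\{s_0+\dots+s_k=1\}\subset\mathbb A^{k+1}$, with boundary $\partial\Delta^k=\{s_0\cdots s_k=0\}$. Consider a map $\partial\Delta^k\times\operatorname{Spec}P\to X$ which equals $\alpha$ modulo a nilpotent ideal $\mathfrak a\subset P$. Together with $\alpha$, it defines a map on
$$(\partial\Delta^k\times\operatorname{Spec}P)\ \cup\ (\Delta^k\times\operatorname{Spec}P/\mathfrak a).$$
This closed subscheme of the affine scheme $\Delta^k\times\operatorname{Spec}P$ has nilpotent ideal. Since $X$ is smooth, the map extends to $w:\Delta^k\times\operatorname{Spec}P\to X$.

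For $k=1$ this gives a path. For $k=2$ it fills any triangle of paths $u_{01},u_{12},u_{02}$. Let $\theta_r$ be the component of $w^*\omega$ in $\Omega^r(\Delta^2)\otimes\Omega_P^{2-r}$. As $\omega$ is closed, $d_\Delta\theta_1=\pm d_P\theta_2$. Stokes' formula for polynomial forms on the real triangle gives
$$\int_{\partial\Delta^2}\theta_1=\pm\, d_P\int_{\Delta^2}\theta_2\ \in\ dP.$$
So $I(u_{01})+I(u_{12})=I(u_{02})$. Taking $u_{12}$ constant gives independence of the path. $\square$

### (1.5) Action functionals factorize

**(1.5.1) Proposition.** *There is a unique function $f_\omega$ on $\mathcal LX$ which vanishes on $\mathcal L^0X$ and satisfies, in every chart,*
$$(\partial_{i,n}f_\omega)(\gamma)=\operatorname{Res}\ t^n\sum_j\omega_{ij}(\gamma)\,db^j(t),\qquad n\in\mathbb Z.\tag{1.5.2}$$
*This function is factorizing.*

Equation (1.5.2) says that $df_\omega=\tau(\omega)$. So $f_\omega=\tau d^{-1}(\omega)$.

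*Proof:* Uniqueness is clear from the description of $B$.

Every $\gamma\in X(\mathcal K^\surd_a)$ is near to an arc. Indeed, as $X$ is of finite type, $\gamma$ is defined over a subring $P$ generated by $\mathcal O_a$ and finitely many nilpotent elements. These elements generate a nilpotent ideal $\mathfrak a\subset P$, and $\mathcal O_a\to P/\mathfrak a$ is surjective with nilpotent kernel. By smoothness, $\gamma\bmod\mathfrak a$ lifts to an arc $\alpha$. We put
$$f_{\omega,J}(a,\gamma)=\operatorname{Res}_a I(\alpha,\gamma).$$

Let $\alpha'$ be another arc near to $\gamma$. The ideal of the closed subscheme $\{\alpha=\alpha'\}\subset\operatorname{Spec}\mathcal O_a$ is nilpotent, since it becomes so in the larger ring $\mathcal K^\surd_a$. Hence $I(\alpha',\alpha)$ comes from $\mathcal O_a$ and has residue zero. By Lemma 1.4.1, $f_{\omega,J}$ is independent of $\alpha$. It therefore commutes with base change and defines a function on $\mathcal L(X)_{C^J}$ vanishing on arcs.

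The same formula over $R((t))^\surd$ defines $f_\omega$. This function is $K$-invariant because the residue is. Equality (1.3.2) follows from the last assertion of Lemma 1.3.3.

Finally, let $\nu=\epsilon t^n$. The path $\gamma+s\nu\partial_i$ has $\theta(s)=\nu\sum_j\omega_{ij}(\gamma)\,db^j(t)$. So Lemma 1.4.1 gives
$$f_\omega(\gamma+\nu\partial_i)-f_\omega(\gamma)=\operatorname{Res}\ \nu\sum_j\omega_{ij}(\gamma)\,db^j(t),$$
which is (1.5.2). $\square$

If $\omega=d\eta$, then $I(\alpha,\gamma)=\gamma^*\eta-\alpha^*\eta$. So $f_\omega(\gamma)=\operatorname{Res}\gamma^*\eta$, and our normalization is that of [KV3].

## 2. The variational equations.

### (2.1) The equations and their solutions

Let $f$ be a function of weight $0$ on $\mathcal LX$ vanishing on $\mathcal L^0X$. In a chart, let $h_{ij}\in A$ be the coefficient of the monomial $b^i_{-1}b^j_1$ in $f$. The function $\partial_{i,-1}f$ has weight $1$, and the part of $B_0$ of weight $1$ is $\bigoplus_jA\,b^j_1$. Therefore
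$$(\partial_{i,-1}f)\big|_{\mathcal L^0U}=\sum_jh_{ij}\,b^j_1.\tag{2.1.1}$$
For $n\in\mathbb Z$ consider the following condition on $f$:
$$(\partial_{i,n}f)(\gamma)=\operatorname{Res}\ t^n\sum_jh_{ij}(\gamma)\,db^j(t)\quad\text{for all }i\text{ and }\gamma.\tag{$E_n$}$$

**(2.1.2) Proposition.** *(a) If $f=f_\omega$, then $h_{ij}=\omega_{ij}$ and all the $(E_n)$ hold. In particular, $f_\omega$ determines $\omega$.*

*(b) If $(E_n)$ holds in every chart for all $n\ge0$, then $f=f_\omega$ for a closed 2-form $\omega$ on $X$.*

*Proof:* (a) Restrict (1.5.2) with $n=-1$ to arcs and compare with (2.1.1).

(b) Work in a chart. Displaying only the terms that matter, we have
$$h_{kl}(\gamma)=h_{kl}+\sum_m\partial_mh_{kl}\,(b^m_{-1}t^{-1}+b^m_1t)+\cdots,\qquad db^l(t)=(-b^l_{-1}t^{-2}+b^l_1+\cdots)\,dt.$$
Take the coefficient of $b^i_{-1}$ in the equation $(E_1)$ for $\partial_{j,1}f$. Take also the coefficient of $b^i_{-1}b^j_1$ in the equation $(E_0)$ for $\partial_{k,0}f$. We get
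$$h_{ij}=-h_{ji},\qquad \partial_kh_{ij}=\partial_ih_{kj}-\partial_jh_{ki}.$$
So $\omega=\sum_{i<j}h_{ij}\,db^i\wedge db^j$ is closed, and $\omega_{ij}=h_{ij}$.

By $(E_n)$ and (1.5.2), the difference $f-f_\omega$ involves no variable of positive weight. Having weight $0$, it involves no variable of negative weight either. So it equals its restriction to arcs, which is zero.

By (a), the forms obtained in different charts agree on overlaps. $\square$

### (2.2) 2-factorizing functions satisfy the equations

**(2.2.1) Proposition.** *A 2-factorizing function $f$ vanishing on $\mathcal L^0X$ has weight $0$ and satisfies $(E_n)$, $n\ge0$, in every chart.*

*Proof:* The weight is $0$ by $K$-invariance. Let $\gamma\in U(R((t))^\surd)$, and regard $t$ as a local parameter at a point of $C$. Over $R'=R[\epsilon][[z]]$, let $a=(a_1,a_2)$ be the pair of points $t=0$ and $t=z$. Since $R'$ is $z$-adically complete, completing along $\Gamma$ is the same as completing along $z=t=0$. Thus
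$$\mathcal O_a=R'[[t]],\qquad\mathcal K_a=R'[[t]]\bigl[t^{-1},(t-z)^{-1}\bigr].$$
The ring $\mathcal K_a^\surd$ contains both $R((t))^\surd$ and $\epsilon/(t-z)$. So we have an element
$$F=f_{\{1,2\}}\Bigl(a,\ \gamma+\frac{\epsilon}{t-z}\,\partial_i\Bigr)\ \in\ R[\epsilon][[z]].$$
We compute it in the larger ring $R[\epsilon]((z))$. There $a_1$ and $a_2$ are disjoint, so by (1.3.2) $F$ is the sum of two values of $f$.

At $a_1$ we have $1/(t-z)=-\sum_{n\ge0}z^{-n-1}t^n$. By (1.2.1), the first value is
$$f(\gamma)-\epsilon\sum_{n\ge0}z^{-n-1}(\partial_{i,n}f)(\gamma).$$

At $a_2$ we use the coordinate $v=t-z$, and the loop is $\gamma(z+v)+\epsilon v^{-1}\partial_i$. Here $\gamma(z+v)$ is an *arc* over $R((z))$, with origin $\gamma(z)$ and velocity $\bigl(db^j(z)/dz\bigr)_j$. Since $f$ vanishes on arcs, (1.2.1) and (2.1.1) show that the second value is
$$\epsilon\sum_jh_{ij}(\gamma(z))\,\frac{db^j(z)}{dz}.$$

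The sum of the two values is $F$, which has no pole at $z=0$. For $n\geq0$, the vanishing of its coefficient of $\epsilon z^{-n-1}$ is exactly $(E_n)$. $\square$

## 3. The chiral de Rham complex.

### (3.1) Reminder on $\Omega^{\rm ch}_X$ in a chart

We recall the description from [MSV, §§1, 3], with the module structure of [KV1] and the indexing of [KV3]. Over a chart,
$$W:=\Omega^{\rm ch}_X(U)=B_0[a^i_n;\ n>0]\otimes\Lambda.$$
Here $\Lambda$ is the graded vertex superalgebra of $N$ pairs of free fermions, and $a^i_n$ has weight $n$.

The ring $B$ acts on the first factor: $B_0$ acts by multiplication, and $b^i_{-n}$ acts as $-\partial/\partial a^i_n$ for $n>0$. For $n\ge0$ let $a^i_{-n}$ be the operator $\partial_{i,n}$ on the first factor. Then
$$[a^i_{-n},g]=\partial_{i,n}g,\qquad g\in B,\ n\in\mathbb Z.\tag{3.1.1}$$

As a vertex algebra, $W$ is generated by $A$, $\Lambda$ and the vectors $a^i_1$. The fields of $\Lambda$ act on the second factor. For $g\in A$ one has
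$$Y(a^i_1,t)=\sum_{n\in\mathbb Z}a^i_{-n}t^{-n-1},\qquad Y(g,t)=g(\gamma),\qquad Y(g\,b^j_1,t)=g(\gamma)\frac{db^j(t)}{dt}.\tag{3.1.2}$$
Here $\gamma$ is the universal loop, so the last two series have coefficients in $B$.

The action of $B$ on $W$ is faithful. Indeed, let $0\neq g\in B$. Choose a monomial $\prod(b^i_{-n})^{m_{in}}$ of least degree among those having a nonzero coefficient $g_m\in B_0$ in $g$. Then $g$ sends the vector $\prod(a^i_n)^{m_{in}}$ to $\pm\bigl(\prod m_{in}!\bigr)\,g_m\neq0$.

### (3.2) Conjugation by $\exp(f)$

**(3.2.1) Proposition.** *Let $f\in B$ vanish on arcs. The operator $\Phi=\exp(f)$ is an automorphism of the graded vertex algebra $W$ if and only if $f$ has weight $0$ and satisfies $(E_n)$ for all $n\in\mathbb Z$.*

*Proof:* Let $\mathbb C^\times$ act on $W$ through the grading. Conjugation by this action induces on $B$ the rescalings of $t$. By faithfulness, $\Phi$ preserves the grading if and only if $\exp(f)$, or equivalently $f$, has weight $0$. Assume this from now on.

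The operator $\Phi$ is even and invertible. It fixes $B_0\otimes\Lambda$ pointwise, because $f$ vanishes on arcs. In particular it fixes the vacuum. It is therefore an automorphism if and only if
$$\Phi\,Y(x,t)\,\Phi^{-1}=Y(\Phi x,t)\tag{3.2.2}$$
for all $x\in W$.

The vectors $x$ satisfying (3.2.2) form a vertex subalgebra, since the field of an $n$-th product is the $n$-th product of the fields [K, §4.4]. This subalgebra contains $A$ and $\Lambda$, whose fields commute with $B$. So only the vectors $x=a^i_1$ need to be tested.

By (3.1.1),
$$\Phi\,a^i_{-n}\,\Phi^{-1}=a^i_{-n}-\partial_{i,n}f.$$
Applying the case $n=-1$ to the vacuum and using (2.1.1), we find $\Phi(a^i_1)=a^i_1-\sum_jh_{ij}b^j_1$. So, by (3.1.2), condition (3.2.2) for $x=a^i_1$ reads
$$\sum_{n\in\mathbb Z}t^{-n-1}\,\partial_{i,n}f=\sum_jh_{ij}(\gamma)\frac{db^j(t)}{dt}.$$
By faithfulness, these identities are the equations $(E_n)$, $n\in\mathbb Z$. $\square$

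### (3.3) End of the proof

We now deduce Theorem 0.2.1. Proposition 1.5.1 gives (i) $\Rightarrow$ (iv), and (iv) $\Rightarrow$ (iii) holds by definition. Propositions 2.2.1 and 2.1.2(b) give (iii) $\Rightarrow$ (i).

Since charts form a basis of the topology of $X$, condition (ii) can be checked on charts. So Propositions 3.2.1 and 2.1.2 give (i) $\Leftrightarrow$ (ii). The uniqueness of $\omega$ is Proposition 2.1.2(a). $\square$

**(3.3.1) Remark.** The proof of Proposition 2.2.1 does not use the value of $f_{\{1,2\}}$ on the diagonal. So (iii) can be weakened: for a $K$-invariant $f$ vanishing on arcs, it is enough that $f(\gamma_{a_1})+f(\gamma_{a_2})$ extend regularly across $a_1=a_2$.
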